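# Asymptotic Equality of the Crossing Number and the Independent Crossing Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The independent crossing number of a graph is defined like its crossing number, except that crossings of edges with a common endpoint are free. Whether the two numbers agree is a question that goes back to Tutte. We answer it asymptotically, with two main results:

- On every surface, the crossing number is unchanged if crossings of adjacent edges are counted with weight one half, and at most five times per pair. The two numbers therefore differ by at most $\frac52\sum_v\binom{\deg v}{2}$.
- In the plane, their ratio tends to $1$ for all graphs with $n$ vertices and $\omega(n\log^3 n)$ edges, with no assumption on the degrees.

We also show that the Crossing Lemma holds for independent crossings with the same asymptotic constant as for all crossings.

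## 1 Introduction

Any definition of a crossing number has to decide what to do with crossings of *adjacent* edges, that is, edges with a common endpoint. Pach and Tóth [10] distinguish three conventions:

**(+)** Adjacent edges may not cross.

**(0)** Adjacent edges may cross, and these crossings are counted.

**(−)** Adjacent edges may cross, and these crossings are not counted.

The first two both give the crossing number $\operatorname{cr}(G)$. The third gives the *independent crossing number* $\operatorname{cr}_-(G)\le \operatorname{cr}(G)$. Tutte [15] built his theory of crossing numbers on the view that crossings of adjacent edges are trivial. The following question makes that view precise (see [4, 10, 13]).

**Problem 1.** *Does $\operatorname{cr}_-(G)=\operatorname{cr}(G)$ hold for every graph $G$?*

We prove that $\operatorname{cr}(G)=(1+o(1))\operatorname{cr}_-(G)$ for all graphs whose average degree grows faster than $\log^3 n$, and for all regular graphs whose degree tends to infinity. We do not prove exact equality, which remains open.

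### 1.1 Context and motivation

We first fix the terminology and explain where the difficulty lies.

#### 1.1.1 Topological background: drawings

Graphs are finite and simple. Two distinct edges are *independent* if they are not adjacent. A *surface* is a connected $2$-manifold without boundary.

In a *drawing*, the vertices are distinct points and the edges are simple piecewise-linear arcs with no vertex in their interior. Two edges share finitely many interior points, each of which is a transversal *crossing*. No three edges share an interior point.

We write $c_D(e,f)$ for the number of crossings of $e$ and $f$ in a drawing $D$, and $\operatorname{ind}(D)$ for the sum of $c_D(e,f)$ over all independent pairs. Thus $\operatorname{cr}_-(G)$ is the minimum of $\operatorname{ind}(D)$ over all drawings in the plane. A superscript $\Sigma$ indicates that the plane is replaced by a surface $\Sigma$.

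#### 1.1.2 Why the usual exchange fails

If $e=uv$ and $f=uw$ cross, one normally removes the crossing by exchanging their initial arcs. Under convention (−) this can increase the cost: an edge $vt$ that crossed the initial arc of $e$ for free now crosses $f$, which may be independent of it. Moreover, $\operatorname{ind}(D)$ puts no bound on how often two adjacent edges cross. It is therefore not even clear that a constant price per pair of adjacent edges is enough to remove their crossings.

#### 1.1.3 Known comparisons

The strong Hanani–Tutte theorem [15] states that a graph is planar if it has a drawing in the plane in which any two independent edges cross an even number of times. This settles Problem 1 when $\operatorname{cr}_-(G)=0$.

For $k=\operatorname{cr}_-(G)$, a theorem of Pelsmajer, Schaefer and Štefankovič [12] gives $\operatorname{cr}(G)\le\binom{2k}{2}$. The bound of Kolman and Matoušek [6] for the pair-crossing number gives
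$$\operatorname{cr}(G)=O\Big(\log^3 n\,\Big(k+\sum_v(\deg v)^2\Big)\Big).$$
Schaefer and Štefankovič [14] recently showed that the crossing numbers of complete and complete bipartite graphs do not drop even if one counts only independent pairs that cross oddly. This answers Problem 1 for these two families.

For the odd crossing number, the analogue of Problem 1 has a negative answer, by work of Fulek, Pelsmajer, Schaefer and Štefankovič [4]. The odd crossing number can also be smaller than the crossing number by a constant factor [11].

### 1.2 Statement of the results

Our first result is an exact formula. Define the *reduced cost* of a drawing $D$ by
$$\Psi(D)=\operatorname{ind}(D)+\frac12\sum_{\{e,f\}\text{ adjacent}}\min\{c_D(e,f),5\}.$$

**Theorem 2.** *Let $G$ be a graph and $\Sigma$ a surface. The minimum of $\Psi(D)$ over the drawings $D$ of $G$ on $\Sigma$ equals $\operatorname{cr}^\Sigma(G)$. In every drawing attaining this minimum, no two adjacent edges cross.*

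A pair of adjacent edges contributes at most $5/2$ to $\Psi$, so we obtain the following.

**Corollary 3.** *For every graph $G$ and every surface $\Sigma$,*
$$\operatorname{cr}^\Sigma(G)\le \operatorname{cr}^\Sigma_-(G)+\frac52\sum_{v}\binom{\deg v}{2}.$$

Suppose that $G$ has $m$ edges, maximum degree $\Delta$ and average degree $d\ge36$. The error term is at most $\frac52m\Delta$, while $\operatorname{cr}_-(G)=\Omega(md^2)$ by Lemma 3.1 below. Hence
$$\operatorname{cr}(G)=\big(1+O(\Delta/d^2)\big)\operatorname{cr}_-(G).$$
For $d$-regular graphs the relative error is $O(1/d)$.

Corollary 3 says little when a few vertices have very large degree. Our second result covers such graphs as well.

**Theorem 4.** *Let $G$ have $n$ vertices and $m$ edges, let $k=\operatorname{cr}_-(G)>0$, and put $\varepsilon=(m/k)^{1/3}(1+2\ln n)^2$. If $\varepsilon\le 1/2000$, then*
$$\operatorname{cr}(G)\le(1+2001\,\varepsilon)\,k.$$
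*In particular, $\operatorname{cr}(G)/\operatorname{cr}_-(G)\to1$ along every sequence of graphs with $m/(n\log^3n)\to\infty$.*

Finally, we consider the Crossing Lemma [2, 7], which bounds $\operatorname{cr}(G)$ from below by a multiple of $m^3/n^2$. Here no logarithmic factor is needed in the hypothesis.

**Theorem 5.** *Let $\gamma,A>0$ be such that every graph with $n$ vertices and $m\ge An$ edges satisfies $\operatorname{cr}(G)\ge\gamma m^3/n^2$. For every $\gamma'<\gamma$ there is $A'$ such that every graph with $n$ vertices and $m\ge A'n$ edges satisfies $\operatorname{cr}_-(G)\ge\gamma' m^3/n^2$.*

The best asymptotic constant, known as the midrange crossing constant [9], is thus the same under all three conventions. For comparison, the recent preprint [16] obtains the constant $1/35$ for independent (odd) crossings. By Theorem 5, the constant $2/27$ given in [17] for the ordinary crossing number also holds asymptotically for $\operatorname{cr}_-$.

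The proofs rest on one operation: we choose an edge and reroute along it all the adjacent edges that cross it. We then average over the chosen edge. Gutowski, Jilg, Rutter and Wolff [5] use moves towards an edge, together with an averaging argument, to compare the crossing and pair-crossing numbers in the annulus. Our accounting by triples resembles the analysis of random pivoting by Ailon, Charikar and Newman [1].

## 2 On rerouting along an edge

This section introduces the rerouting operation and proves Theorem 2. Fix a graph $G=(V,E)$ and a drawing $D$ of it on a surface.

For use in Section 3, we allow some crossings of adjacent edges to be *marked*. Crossings of independent edges are never marked.

Let $e$ and $f$ be adjacent edges with common endpoint $u$. The *head* $H(e,f)$ is the shortest closed subarc of $e$ that starts at $u$ and contains all crossings of $e$ with $f$. If there is no such crossing, it is the single point $u$. Otherwise its other end is a crossing of $e$ and $f$, which we call its *tip*. For a third edge $g$, put
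$$x(e,f,g)=\text{the number of unmarked crossings of $e$ and $g$ that lie on }H(e,f).$$

For two edges $f,g$ adjacent to $e$, put $z_e(f,g)=1$ if they contain different endpoints of $e$ and the heads $H(e,f)$ and $H(e,g)$ intersect. Otherwise put $z_e(f,g)=0$. When $z_e(f,g)=1$, each of the two heads contains the tip of the other. Hence
$$z_e(f,g)=1\ \text{ and the tip of $H(e,g)$ is unmarked}\quad\Longrightarrow\quad x(e,f,g)\ge1.\tag{1}$$

**Lemma 2.1.** *For every edge $e$, called the* pivot*, there is a drawing $D^e$ of $G$ with the following properties.*

1. *A crossing of $D$ disappears if it lies on a head $H(f,e)$ with $f$ adjacent to $e$. All other crossings of $D$ are kept, together with their marks.*
2. *New crossings are unmarked, and none of them lies on $e$. The number of new crossings of two edges $f,g\neq e$ is*
   - *zero, if neither is adjacent to $e$;*
   - *at most $x(e,f,g)$, if $f$ is adjacent to $e$ and $g$ is not;*
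   - *at most $z_e(f,g)$, if both are adjacent to $e$.*

*Proof.* Let $e=uv$. For each adjacent edge $f$ that crosses $e$, let $p_f$ be the tip of $H(f,e)$, and erase that head except for $p_f$. What remains of $f$ meets $e$ only in $p_f$.

Choose two thin closed discs, one on each side of $e$, each bounded by $e$ and by another arc from $u$ to $v$. Take them thin enough that, apart from $e$ itself, the remaining drawing meets each disc only in pairwise disjoint arcs that join $e$ to the opposite boundary arc. A crossing of $e$ with an independent edge gives one such arc in each disc. A point $p_f$ gives one such arc $p_fq_f$, in just one of the discs.

Identify each disc with a convex polygon whose corners include $u$, $v$ and the ends of these arcs, in such a way that the arcs are straight chords. For each $f$, replace $p_fq_f$ by the chord from $q_f$ to the common endpoint of $e$ and $f$. This turns $f$ into a simple arc between its endpoints again. After a small perturbation to avoid triple points, we have a drawing $D^e$ satisfying the first property.

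Two chords cross at most once, and only if their ends alternate on the boundary. So a new chord $uq_f$ crosses an edge $g$ independent of $e$ once for each crossing of $g$ with the part of $e$ between $u$ and $p_f$. These crossings are unmarked and lie on $H(e,f)$. Two new chords from the same vertex do not cross. Finally, $uq_f$ and $vq_g$ can cross only if $p_g$ lies between $u$ and $p_f$ on $e$, and then $p_g\in H(e,f)\cap H(e,g)$. ∎

Write $y(f,g)$ and $y^e(f,g)$ for the numbers of unmarked crossings of $f$ and $g$ in $D$ and $D^e$. If $f$ is adjacent to $e$ and $g$ is independent of $e$, Lemma 2.1 gives
$$y^e(f,g)-y(f,g)\le x(e,f,g)-x(f,e,g).\tag{2}$$
If both are adjacent to $e$, it gives
$$y^e(f,g)-y(f,g)\le z_e(f,g)-\max\{x(f,e,g),\,x(g,e,f)\}.\tag{3}$$

### 2.1 The contribution of three edges

For the rest of Section 2 no crossing is marked, so $y=c_D$.

Let $\varphi(t)=\frac12\min\{t,5\}$. Call an adjacent pair $\{e,f\}$ *heavy* if $c_D(e,f)>5$. Put $\chi(e,f)=1$ for heavy pairs and $\chi(e,f)=0$ for the others. We will use that
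$$\varphi(t')-\varphi(t)\le\frac{t'-t}{2}\ \text{ if }t\le5,\qquad \varphi(t')-\varphi(t)\le0\ \text{ if }t>5.\tag{4}$$

Let $\partial_e(f,g)$ be the change in the contribution of the pair $\{f,g\}$ to $\Psi$ when we pass from $D$ to $D^e$. For a set $T=\{e,f,g\}$ of three edges, put
$$\partial(T)=\partial_e(f,g)+\partial_f(e,g)+\partial_g(e,f).$$
When $f$ and $g$ are both adjacent to $e$, put
$$\pi_e(f,g)=\tfrac12\,z_e(f,g)\,\big(\chi(e,f)+\chi(e,g)\big),$$
and otherwise put $\pi_e(f,g)=0$.

**Lemma 2.2.** *If no vertex belongs to all three edges of $T=\{e,f,g\}$, then*
$$\partial(T)\le\pi_e(f,g)+\pi_f(e,g)+\pi_g(e,f).$$

*Proof.* The right-hand side is nonnegative. We distinguish cases by the number of adjacent pairs in $T$.

*No adjacent pair.* All three terms of $\partial(T)$ vanish.

*One adjacent pair, say $\{e,f\}$.* Then $\partial_g(e,f)=0$. By (2), the other two terms are at most $x(e,f,g)-x(f,e,g)$ and $x(f,e,g)-x(e,f,g)$. So $\partial(T)\le0$.

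*Two adjacent pairs.* The edges form a path, say with middle edge $e$. Put $z=z_e(f,g)$, $\alpha=x(f,e,g)$ and $\beta=x(g,e,f)$. The edges $f$ and $g$ are independent, so (3) gives
$$\partial_e(f,g)\le z-\frac{\alpha+\beta}{2}.$$
By (2) with pivot $f$, the number of crossings of $e$ and $g$ changes by at most $\alpha-x(e,f,g)$. By (1), this is at most $\alpha-z$. The pair $\{e,g\}$ is adjacent, so (4) gives
$$\partial_f(e,g)\le\frac\alpha2-\frac z2\big(1-\chi(e,g)\big).$$
Symmetrically,
$$\partial_g(e,f)\le\frac\beta2-\frac z2\big(1-\chi(e,f)\big).$$
The three bounds add up to $\pi_e(f,g)$.

*Three adjacent pairs.* The edges form a triangle. Abbreviate $z_e=z_e(f,g)$, $z_f=z_f(e,g)$ and $z_g=z_g(e,f)$. By (3) and (1), the pivot $e$ changes the number of crossings of $f$ and $g$ by at most $z_e-\max\{z_f,z_g\}$. The same holds symmetrically for the other pivots. Since $\varphi$ is nondecreasing, $\partial(T)\le0$ unless exactly one of $z_e,z_f,z_g$ equals $1$. If that one is $z_e$, then (4) gives
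$$\partial(T)\le\frac12-\frac{1-\chi(e,g)}2-\frac{1-\chi(e,f)}2\le\pi_e(f,g).\qquad∎$$

### 2.2 An exact formula for the crossing number

Lemma 2.2 shows that only heavy pairs cause a loss. We now show that the triples with a common vertex pay for it.

**Proposition 2.3.** *If exactly $P$ pairs of adjacent edges cross in $D$, then*
$$\sum_{e\in E}\big(\Psi(D^e)-\Psi(D)\big)\le-\tfrac34P.$$

*Proof.* Call a pair $(e,u)$, where $u$ is an endpoint of $e$, a *flag*. Let $N_{e,u}$ be the number of edges at $u$ that cross $e$, and let $K_{e,u}$ be the number of those that form a heavy pair with $e$.

The pivot $e$ loses all its crossings with adjacent edges and keeps the others. Therefore
$$\sum_{e}\big(\Psi(D^e)-\Psi(D)\big)=-\sum_e\ \sum_{f\text{ adjacent to }e}\varphi(c_D(e,f))+\sum_T\partial(T),\tag{5}$$
where $T$ runs over all sets of three edges. By Lemma 2.2, the triples without a common vertex contribute at most
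$$\sum_{e=uv}\tfrac12\big(K_{e,u}N_{e,v}+N_{e,u}K_{e,v}\big).\tag{6}$$

Now let $e,f,g$ have a common vertex. The pivot $f$ creates no crossing of $e$ and $g$. It removes all their crossings if $H(e,g)\subseteq H(e,f)$, and also if $H(g,e)\subseteq H(g,f)$. Writing $[\cdot]$ for an indicator, we get
$$\partial_f(e,g)\le-\tfrac12\,\varphi(c_D(e,g))\Big([H(e,g)\subseteq H(e,f)]+[H(g,e)\subseteq H(g,f)]\Big).$$
We assign the first summand to the flag of $e$ at the common vertex, and the second to the flag of $g$. We also assign the term $(e,f)$ of the double sum in (5) to the flag of $e$ at its common vertex with $f$.

Fix a flag $(e,u)$, and write $N=N_{e,u}$ and $K=K_{e,u}$. List the edges at $u$ that cross $e$ as $f_1,\dots,f_N$, in such a way that $H(e,f_1)\supset\dots\supset H(e,f_N)$. Put $\varphi_j=\varphi(c_D(e,f_j))$. The total assigned to the flag is
$$-\sum_{j=1}^N\Big(1+\frac{j-1}2\Big)\varphi_j=-\sum_{j=1}^N\frac{j+1}2\,\varphi_j.$$
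We have $\varphi_j\ge\frac12+2\chi(e,f_j)$, and $\chi(e,f_j)=1$ for $K$ distinct indices $j$. The total is therefore at most
$$-\frac{N^2+3N}{8}-\frac{K^2}{2}.\tag{7}$$

Finally, $\frac12K_{e,u}N_{e,v}\le\frac12K_{e,u}^2+\frac18N_{e,v}^2$, and the same holds with $u$ and $v$ exchanged. So the quadratic terms of (7), summed over all flags, absorb (6). What remains is $-\frac38\sum_{(e,u)}N_{e,u}=-\frac34P$. ∎

*Proof of Theorem 2.* The function $2\Psi$ takes nonnegative integer values, so $\Psi$ attains its minimum. Let $D$ be any minimizer. Then $\Psi(D^e)\ge\Psi(D)$ for every $e$, and Proposition 2.3 forces $P=0$. Hence $\Psi(D)$ is the total number of crossings of $D$, which is at least $\operatorname{cr}^\Sigma(G)$. Conversely, the reduced cost of a drawing never exceeds its number of crossings, so the minimum is at most $\operatorname{cr}^\Sigma(G)$. ∎

## 3 Graphs with unbalanced degrees

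We now work in the plane and prove Theorems 4 and 5. Throughout, $G$ has $n$ vertices and $m$ edges, and $k=\operatorname{cr}_-(G)$.

For Theorem 4, we start from a drawing with $k$ independent crossings and mark all its other crossings. We then reduce the number of pairs of edges that carry a mark, while creating few unmarked crossings. Once few such pairs are left, Theorem 2 applies.

### 3.1 Forbidding a few pivots

A pivot can be expensive when both of its endpoints have large degree. We will forbid enough of these pivots, while forbidding only a few at each vertex. This uses an unbalanced form of the Crossing Lemma, in the spirit of Pach, Solymosi and Tardos [8]. Its proof is in Appendix A.

**Lemma 3.1.** *Let $F$ be a graph with $r\geq1$ vertices, and let $S$ be a set of $s$ of them. If the number $M$ of edges with an endpoint in $S$ is at least $18r$, then $\operatorname{cr}_-(F)\ge M^3/(1944\,rs)$.*

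Let $h(t)=1+\frac12+\dots+\frac1t$, with $h(0)=0$.

**Lemma 3.2.** *For all positive integers $b$ and $\tau$, there is a set $B\subseteq E$ with at most $b$ edges at each vertex such that*
$$\sum_{uv\in E\setminus B}\min\{\tau,\deg u,\deg v\}\le36\,m\,h(\tau)+180\sqrt{km\tau/b}.$$

*Proof.* Put $w(uv)=\min\{\tau,\deg u,\deg v\}$. Scan the edges in nonincreasing order of $w$. Add an edge to $B$ unless one of its endpoints already lies on $b$ edges of $B$.

For $1\le j\le\tau$, let $G_j$ be the subgraph induced by the vertices of degree at least $j$. It has $n_j\le2m/j$ vertices, and its edges are those with $w\ge j$. Let $S_j$ be the set of vertices of degree at least $b$ in $G_j$, and let $m_j$ be the number of edges of $G_j$ that meet $S_j$. Then $|S_j|\le2m_j/b$.

By Lemma 3.1, either $m_j\le18n_j$ or $k\ge m_j^2b/(3888\,n_j)$. In both cases
$$m_j\le18n_j+63\sqrt{kn_j/b}\le\frac{36m}{j}+90\sqrt{\frac{km}{bj}}.$$
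By the order of the scan, every edge of $G_j$ outside $B$ meets $S_j$. Hence $\sum_{e\notin B}w(e)\le\sum_{j=1}^\tau m_j$, and the claim follows from $\sum_{j\le\tau}j^{-1/2}\le2\sqrt\tau$. ∎

For a drawing $D$ with marks, let $Y(D)$ be its number of unmarked crossings. For a flag $(e,u)$, let $a(e,u)$ be the number of edges at $u$ that have a marked crossing with $e$. Rerouting creates no marks, so it never increases any $a(e,u)$.

**Lemma 3.3.** *If $B\subseteq E$ has at most $b$ edges at each vertex, then*
$$\sum_{e\in E\setminus B}\big(Y(D^e)-Y(D)\big)\le(6b+10)\,Y(D)+\sum_{e=uv\in E\setminus B}a(e,u)\,a(e,v).$$

*Proof.* Write $Y=Y(D)$. By Lemma 2.1, (2) and (3), the left-hand side is at most
$$\sum_{(e,f,g)}\big(x(e,f,g)-x(f,e,g)\big)+\sum_{e\notin B}\ \sum_{\{f,g\}}z_e(f,g).\tag{8}$$
In the first sum, $e\notin B$, the edge $f$ is adjacent to $e$, and $g$ is independent of $e$. In the second, both $f$ and $g$ are adjacent to $e$.

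*Terms of the first sum with $g$ independent of $f$.* If $f\notin B$, the terms for $(e,f,g)$ and $(f,e,g)$ cancel. If $f\in B$, the terms with given $e$ and $f$ add up to at most the number of unmarked crossings on $e$. Each edge is adjacent to at most $2b$ edges of $B$, and each crossing lies on two edges. So these terms contribute at most $4bY$.

*Terms of the first sum with $g$ adjacent to $f$.* Two independent edges are joined by at most four edges. Hence the positive parts $x(e,f,g)$ add up to at most $8Y$. We keep the negative parts for the next step. After renaming, there is one term $-x(e,f,g)$ for each ordered three-edge path $f,e,g$ with middle edge $e$ and $f\notin B$.

*The second sum.* Suppose that $e=uv\notin B$ and $z_e(f,g)=1$. The tips of $H(e,f)$ and $H(e,g)$ are both marked for at most $a(e,u)a(e,v)$ pairs $\{f,g\}$. For any other pair, choose the names so that the tip of $H(e,g)$ is unmarked. Then $x(e,f,g)\ge1$ by (1). If $f\notin B$ and $f$ is independent of $g$, the kept term $-x(e,f,g)$ cancels $z_e(f,g)$. No kept term is used twice.

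It remains to count the cases in which $f\in B$ or $f$ is adjacent to $g$. At most $2Y$ ordered pairs $(e,g)$ have a head $H(e,g)$ with an unmarked tip. For each of them, $f$ contains the endpoint of $e$ that is not on $g$. This leaves at most $b$ choices in $B$ and at most one choice adjacent to $g$. These cases contribute at most $2(b+1)Y$.

Since $4b+8+2(b+1)=6b+10$, the lemma follows. ∎

### 3.2 Thinning out the marked crossings

Assume the hypothesis of Theorem 4, and put
$$\delta=(m/k)^{1/3},\qquad L=1+2\ln n,\qquad\mu=2000\,\delta k.$$
The hypothesis reads $\delta L^2\le1/2000$, or equivalently $\mu L^2\le k$. Call a drawing with marks *$\tau$-thin* if $a(e,u)\le\tau$ for every flag.

**Lemma 3.4.** *Let $\tau$ be a power of two with $1/\delta\le\tau\le2n$. If $D_0$ is a $\tau$-thin drawing of $G$ with $Y(D_0)+\mu L\le2k$, then $G$ has a $(\tau/2)$-thin drawing $D$ with $Y(D)\le Y(D_0)+\mu L$.*

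*Proof.* Let $Z(D)$ be the number of flags with $a(e,u)>\tau/2$. Among the $\tau$-thin drawings of $G$, choose $D$ to minimize
$$\Phi(D)=Y(D)+\mu\,h(Z(D)).$$
A minimizer exists because $Y$ is a nonnegative integer and $Z$ takes finitely many values. Since $Z\le2m\le n^2$, we have $h(Z)\le L$, and so
$$Y(D)\le\Phi(D_0)\le Y(D_0)+\mu L\le2k.$$
It remains to prove that $Z(D)=0$. Suppose that $Z=Z(D)>0$.

Put $b=\lceil\delta\tau\rceil$. Then $\delta\tau\le b\le2\delta\tau\le\tau/4$. Let $B$ be the set given by Lemma 3.2. We have
$$m\,h(\tau)\le\delta^3kL\le\delta k\qquad\text{and}\qquad\sqrt{km\tau/b}\le\sqrt{km/\delta}=\delta k,$$
so the sum in Lemma 3.2 is at most $216\,\delta k$. Moreover, $6b+10\le16b\le32\,\delta\tau$, and every edge $e=uv$ satisfies
$$a(e,u)\,a(e,v)\le\tau\min\{\tau,\deg u,\deg v\}.$$
Lemma 3.3 now gives
$$\sum_{e\notin B}\big(Y(D^e)-Y(D)\big)\le64\,\delta\tau k+216\,\delta\tau k=280\,\delta\tau k.\tag{9}$$

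Next, take a flag $(e,u)$ counted by $Z$. List the edges at $u$ that have a marked crossing with $e$ as $f_1,f_2,\dots$, in such a way that $H(e,f_1)\supset H(e,f_2)\supset\cdots$. The pivot $f_i$ removes every marked crossing of $e$ with $f_j$ for $j\ge i$, and so leaves $a(e,u)\le i-1$. Thus each of the pivots $f_1,\dots,f_{\tau/2}$ removes this flag from the count. At least $\tau/2-b\ge\tau/4$ of them lie outside $B$. No pivot adds a flag to the count, so
$$\sum_{e\notin B}\big(Z-Z(D^e)\big)\ge\frac{\tau Z}4.$$
For $0\le Z'\le Z$ we have $h(Z)-h(Z')\ge(Z-Z')/Z$. Together with (9), this yields
$$\sum_{e\notin B}\big(\Phi(D^e)-\Phi(D)\big)\le280\,\delta\tau k-\frac{\mu\tau}4=-220\,\delta\tau k<0.$$
Every $D^e$ is $\tau$-thin, so this contradicts the choice of $D$. ∎

*Proof of Theorem 4.* Take a drawing with exactly $k$ independent crossings, and mark all crossings of adjacent edges. Then $Y=k$, and the drawing is $\tau_0$-thin, where $\tau_0$ is the power of two in $[n,2n)$.

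Apply Lemma 3.4 with $\tau=\tau_0,\tau_0/2,\dots$ for as long as $\tau\ge1/\delta$. There are at most $\log_2(2n)\le L$ applications. Before the $j$th one we have $Y+\mu L\le k+j\mu L\le2k$, so the hypothesis of the lemma holds each time.

We end with a drawing $D$ in which $Y(D)\le k+\mu L^2$ and every $a(e,u)$ is less than $1/\delta$. The number of pairs of edges with a marked crossing is $\frac12\sum a(e,u)\le m/\delta=\delta^2k$. Each such pair contributes at most $5/2$ to $\Psi(D)$, and all other pairs together contribute at most $Y(D)$. By Theorem 2,
$$\operatorname{cr}(G)\le\Psi(D)\le k+2000\,\delta L^2k+\tfrac52\delta^2k\le(1+2001\,\varepsilon)\,k.$$

For the last assertion, apply Lemma 3.1 with $S=V$. Once $m\ge18n$, it gives $k\ge m^3/(1944\,n^2)$. Hence $\varepsilon=O\big((n\log^3n/m)^{2/3}\big)$, which tends to $0$. ∎

### 3.3 Consequences for the Crossing Lemma

*Proof of Theorem 5.* Choose $\eta\in(0,1)$ with $\gamma(1-\eta)^3>\gamma'$, and put $t=3888\,\gamma/\eta^3$. Assume that $m/n$ is large enough that $\eta m\ge18n$ and $(1-\eta)m\ge An$. Let $S$ be the set of vertices of degree greater than $tm/n$, so that $|S|\le2n/t$.

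If at least $\eta m$ edges meet $S$, then Lemma 3.1 gives
$$\operatorname{cr}_-(G)\ge\frac{\eta^3m^3\,t}{3888\,n^2}=\gamma\,\frac{m^3}{n^2}.$$

Otherwise, delete the edges that meet $S$. The resulting graph $G'$ has $n$ vertices, at least $(1-\eta)m$ edges, and maximum degree at most $tm/n$. By Corollary 3,
$$\operatorname{cr}_-(G)\ge\operatorname{cr}_-(G')\ge\operatorname{cr}(G')-\frac52\,m\cdot\frac{tm}{n}\ge\Big(\gamma(1-\eta)^3-\frac{5t}{2}\cdot\frac nm\Big)\frac{m^3}{n^2}.$$
The coefficient exceeds $\gamma'$ once $m/n$ is large enough. ∎

## A An unbalanced Crossing Lemma for independent crossings

We prove Lemma 3.1 by the standard sampling proof of the Crossing Lemma, due to Chazelle, Sharir and Welzl (see [3]), using two sampling probabilities.

*Proof of Lemma 3.1.* Consider any drawing in the plane with $r'$ vertices and $m'$ edges. Delete one edge from each independent crossing. The remaining graph is planar by the strong Hanani–Tutte theorem, so it has at most $3r'$ edges. The drawing therefore had at least $m'-3r'$ independent crossings.

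Let $U$ be a uniformly random subset of $S$. An edge that meets $S$ has exactly one endpoint in $U$ with probability $1/2$. So we can fix $U\subseteq S$ such that $M'\ge M/2\ge9r$ edges join $U$ to its complement. Take a drawing of $F$ with $\operatorname{cr}_-(F)$ independent crossings, and keep only these $M'$ edges.

Independently, retain each vertex of $U$ with probability $q=9r/M'$ and each other vertex with probability $p=9s/M'$. Both numbers are at most $1$. An edge survives with probability $pq$, and an independent crossing survives with probability $p^2q^2$. Taking expectations in the bound of the first paragraph gives
$$p^2q^2\operatorname{cr}_-(F)\ge pqM'-3(qs+pr)=\frac{27\,rs}{M'}.$$
Hence $\operatorname{cr}_-(F)\ge M'^3/(243\,rs)\ge M^3/(1944\,rs)$. ∎

## References

[1] N. Ailon, M. Charikar and A. Newman. Aggregating inconsistent information: ranking and clustering. *J. ACM* 55(5), 2008.

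[2] M. Ajtai, V. Chvátal, M. Newborn and E. Szemerédi. Crossing-free subgraphs. *Ann. Discrete Math.* 12, 1982.

[3] M. Aigner and G. M. Ziegler. *Proofs from THE BOOK*. Springer.

[4] R. Fulek, M. J. Pelsmajer, M. Schaefer and D. Štefankovič. Adjacent crossings do matter. *J. Graph Algorithms Appl.* 16(3), 2012.

[5] G. Gutowski, D. Jilg, I. Rutter and A. Wolff. Crossing numbers in the annulus revisited. arXiv:2612.05732.

[6] P. Kolman and J. Matoušek. Crossing number, pair-crossing number, and expansion. *J. Combin. Theory Ser. B* 92, 2004.

[7] F. T. Leighton. *Complexity Issues in VLSI*. MIT Press, 1983.

[8] J. Pach, J. Solymosi and G. Tardos. Crossing numbers of imbalanced graphs. *J. Graph Theory* 64, 2010.

[9] J. Pach, J. Spencer and G. Tóth. New bounds on crossing numbers. *Discrete Comput. Geom.* 24, 2000.

[10] J. Pach and G. Tóth. Thirteen problems on crossing numbers. *Geombinatorics* 9, 2000.

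[11] M. J. Pelsmajer, M. Schaefer and D. Štefankovič. Odd crossing number and crossing number are not the same. *Discrete Comput. Geom.* 39, 2008.

[12] M. J. Pelsmajer, M. Schaefer and D. Štefankovič. Removing independently even crossings. *SIAM J. Discrete Math.* 24, 2010.

[13] M. Schaefer. The graph crossing number and its variants: a survey. *Electron. J. Combin.*, Dynamic Survey DS21.

[14] M. Schaefer and D. Štefankovič. Crossing numbers of complete graphs: the independent odd crossing number. arXiv:2611.21516.

[15] W. T. Tutte. Toward a theory of crossing numbers. *J. Combin. Theory* 8, 1970.

[16] *Improvement of the Crossing Lemma for independent crossings.* Preprint, arXiv:2612.35945.

[17] *A crossing lemma with constant 2/27.* Preprint, arXiv:2612.44886.
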